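# Exact simulation of infinitely divisible laws and Lévy-driven SDEs by moment matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact samplers with finite expected cost for two classes of laws. The first consists of all infinitely divisible laws on $\mathbb R^d$ that satisfy Orey's condition. It includes stable laws with arbitrary spectral measure. The second consists of the transition laws of nondegenerate multidimensional SDEs with infinite-activity jumps, including elliptic jump diffusions with an arbitrary Lévy measure. The algorithms access the Lévy measure only through individual jumps and truncated moments of bounded order.

## 1. Introduction

### Previous results

Exact samplers are known for one-dimensional stable laws [6], for stable vectors with discrete spectral measure [14], and for sub-Gaussian stable vectors. Chi [8] treats a class of nonnegative infinitely divisible laws, and Grabchak [11] recently treated tempered stable laws of infinite variation. Devroye [10, Ch. XIV] treats one-dimensional laws whose characteristic function can be evaluated and is sufficiently regular. For a general Lévy measure, and even for a stable vector with general spectral measure, the available methods are approximate [17, 19].

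For SDEs, exact simulation began with Beskos and Roberts [3] and was extended to one-dimensional equations with finitely many jumps; see [15]. Blanchet and Zhang [5] treated multivariate diffusions, with infinite expected cost. Blanchet, Jin and Liu [4] recently achieved finite expected cost for uniformly elliptic diffusions. For multivariate jump diffusions there are unbiased estimators [7], which do not produce samples.

To my knowledge, exact simulation has remained open both for general infinitely divisible vectors and for general multidimensional SDEs with infinitely many jumps.

### Model

We use the usual real-number model [10]. Arithmetic, comparisons, integer parts, $\exp$, $\log$, and uniform or Gaussian draws have unit cost. So do the following queries, in which an *annulus* is a set $\{r<|z|\le r'\}$ with $r,r'\in\{0,\infty,1,\frac12,\frac14,\dots\}$.

- **(O1)** For an annulus with $r>0$: its mass under the Lévy measure $\nu$, or a sample from the normalized restriction of $\nu$ to it.
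- **(O2)** For an annulus with $r'\le1$: an absolutely convergent moment of $\nu$ on it, of order at most $n$.
- **(O3)** For an annulus with $r'\le1$: a sample from the normalized restriction of $|z|^2\nu(dz)$ to it.

Let $W$ denote the total cost, and fix an integer $p\ge1$.

### New results

**Theorem 1.** Consider an infinitely divisible law on $\mathbb R^d$ with known shift, known Gaussian covariance $A$, and Lévy measure $\nu$, where $\operatorname{tr}A+\int(|z|^2\wedge1)\,d\nu\le K$. Suppose that $0<\alpha\le\beta\le2$ and that, for $0<r\le1$,

$$A+\int_{|z|\le r}zz^{\top}d\nu\succeq K^{-1}r^{2-\alpha}I,\qquad \nu(|z|>r)\le Kr^{-\beta}.\tag{1}$$

If $n+3>2(p+2)\beta/\alpha$, then an algorithm using (O1) and (O2) samples this law exactly, with $\mathbb EW^p\le C(d,\alpha,\beta,K,n,p)$.

The second inequality in (1) always holds with $\beta=2$. Thus only the first, Orey's condition, is a restriction. No symmetry or absolute continuity of $\nu$ is needed.

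**Corollary.** Every stable law on $\mathbb R^d$ can be sampled exactly at finite expected cost, given a sampler for its spectral measure and the moments of that measure up to order four.

Indeed, restrict to the span of the spectral measure and take $\beta=\alpha$, $p=1$, $n=4$. The radial parts of all queries are explicit.

Now let $Z$ be a Lévy process in $\mathbb R^m$ with Gaussian covariance $A$, Lévy measure $\nu$ and zero drift, with jumps of size at most one compensated. Consider the equation in $\mathbb R^d$

$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,\qquad X_0=x.\tag{2}$$

**Theorem 2.** Let $0<\alpha\le2$ and $k=\max(3,\lceil1/\alpha\rceil)$. Suppose that $b$ and $\sigma$ have $C_b^k$ norm at most $K$, and that for all $y$ and $0<r\le1$,

$$\sigma(y)\Big(A+\int_{|z|\le r}zz^\top d\nu\Big)\sigma(y)^\top\succeq K^{-1}r^{2-\alpha}I,\qquad \operatorname{tr}A+\int(|z|\wedge r)^2d\nu\le Kr^{2-\alpha}.\tag{3}$$

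Then an algorithm using (O1)–(O3) with $n=16p+1$, and unit-cost evaluations of $b,\sigma$ and their derivatives, samples $X_T$ exactly. For all $x$ and $T>0$,

$$\mathbb EW^p\le C(d,m,\alpha,K,p)\,(T^p+T^{-1/100}).$$

By the Markov property, any finite skeleton of $X$ can also be sampled. Condition (3) covers two main cases.

- For $\alpha=2$: a uniformly elliptic Brownian part together with **any** Lévy measure.
- For $\alpha<2$: **pure-jump** equations with uniformly elliptic $\sigma\sigma^\top$, driven by full-dimensional stable or stable-like noise. The spectral measure may be singular and asymmetric, and a drift is allowed for every $\alpha$.

### Method and credit

The starting point is the idea of Tankov [18] and of Kohatsu-Higa, Ortiz-Latorre and Tankov [12]. They keep the large jumps and replace the small ones by a surrogate with the same first $n$ moments. The error in the generator is then a Taylor remainder of order $n+1$. They use this to reduce the bias of weak approximations beyond that of the Gaussian substitution of [1].

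We use the same cancellation to remove the bias. Our surrogate is an Edgeworth density. A convex truncation makes its generator error *nonnegative*, so that the error is itself a measure that can be sampled. Matching enough moments makes the expensive part of this measure rare.

Three older ideas also enter. Edgeworth expansions are used to simulate sums in [10, Ch. XIV]. Cutting a kernel along a level set resembles the walk on moving spheres [9]. Freezing coefficients comes from the parametrix method [2].

### Conventions

Constants $C$ and $t_0>0$ depend only on the parameters listed in the theorems, and $t_0$ is decreased when necessary. Throughout, $0<t\le t_0$ and $L=\log(1/t)$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le CL^CY$. The total mass of a measure $\mu$ is $|\mu|$.

We use rejection sampling in the following form. Suppose a probability measure has a computable density, bounded by $C$, with respect to a proposal law. Accept a proposal with probability equal to this density divided by $C$. Each trial succeeds with probability $1/C$. By Minkowski's inequality, the $L^p$ norm of the total cost is at most a constant times that of one trial.

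For $j\ge0$, define shells and cutoffs by

$$I_j=\{2^{-j-1}<|z|\le2^{-j}\},\qquad \chi_r(z)=\min\{1,(2^{j+1}r-1)_+\}\quad(z\in I_j).$$

Then $\chi_r=1$ for $|z|\le r/2$ and $\chi_r=0$ for $|z|\ge2r$. For non-dyadic $r<1$, the derivative $\partial_r\chi_r$ vanishes outside one shell contained in $\{r/2<|z|<2r\}$. On that shell it is a positive constant, at most $2/r$. Since $\chi_r$ is constant on shells, it is compatible with the queries.

## 2. A truncated moment-matching density

Let $\Gamma\succeq0$, and let $\mu$ be a measure on $\mathbb R^d$ with bounded support and finite second moment. Assume that $\Sigma=\Gamma+\int zz^\top d\mu$ is invertible. Write $\|y\|=|\Sigma^{-1/2}y|$. Let $g$ be the $N(0,\Sigma)$ density and put $M=g(0)$. For $n\ge3$, define

$$H_z=\sum_{l=3}^n\frac{(-z\cdot\nabla)^l}{l!},\qquad H=\int H_z\,\mu(dz),\qquad \psi=\sum_{j=0}^n\frac{H^jg}{j!}.$$

The signed density $\psi$ has the same moments up to order $n$ as the centered infinitely divisible law with characteristics $(\Gamma,\mu)$. It and its derivatives of bounded order can be evaluated at bounded cost from the moments of $\mu$.

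Suppose $\Gamma$ and $\mu$ depend on a parameter, and denote differentiation in it by a dot. We have $\dot g=\frac12\dot\Sigma:\nabla^2g$, and all the operators commute. Hence

$$\dot\psi=\tfrac12\dot\Gamma:\nabla^2\psi+\int D_z\,\dot\mu(dz),\qquad D_z:=\sum_{l=2}^n\frac{(-z\cdot\nabla)^l\psi}{l!}-\frac{H_zH^ng}{n!}.\tag{4}$$

The moment-matching error is

$$\mathcal R_z(y)=\psi(y-z)-\psi(y)+z\cdot\nabla\psi(y)-D_z(y).$$

Fix $0<\lambda\le1/3$. For a threshold $c>0$, let

$$f_c(u)=u\big(1-(c/u)^\lambda\big)^3\quad(u>c),\qquad f_c(u)=0\quad(u\le c).$$

This function is $C^2$. For $u>c$ and $v=(c/u)^\lambda$,

$$f_c'=(1-v)^2\big(1-(1-3\lambda)v\big),\qquad f_c''=\frac{3\lambda v(1-v)}u\big((1-\lambda)(1-v)+2\lambda v\big)\in[0,v/u].\tag{5}$$

Since $f_c(u)=cf_1(u/c)$, it is jointly convex in $(u,c)$. Define

$$q_c=f_c(\psi),\qquad P_c=\psi\big(1-(c/\psi)^\lambda\big)^2\mathbf 1_{\{\psi>c\}},\qquad S_c=-c\,\partial_cq_c=3\lambda(c/\psi)^\lambda P_c,$$

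with $P_c=S_c=0$ where $\psi\le c$. Then

$$0\le q_c\le P_c,\qquad 0\le\psi f_c'(\psi)\le P_c.\tag{6}$$

Raising the threshold releases mass with density $S_c$. This mass will absorb all errors of unknown sign.

Finally, define $B=B(y',c';y,c)$ by

$$q_{c'}(y')=q_c(y)+f_c'(\psi(y))\big(\psi(y')-\psi(y)\big)-(c'/c-1)S_c(y)+B.\tag{7}$$

Joint convexity gives $B\ge0$.

**Lemma 3.** Suppose that, for a fixed $C_0\ge1$,

$$C_0^{-1}t^{C_0}I\preceq\Sigma\preceq C_0I,\qquad \|z\|\le C_0\delta\ \text{ on }\operatorname{supp}\mu,\qquad \delta\le t^{1/C_0},\qquad c\ge t^{C_0}.$$

For small $t$, the following hold, with constants depending only on $C_0,d,n,\lambda$.

**(a)** $g/2\le\psi\le2g$ for $\|y\|\le2L$, and $\psi<c/2$ for $\|y\|\ge L/2$. In particular $q_c\le2g$, and $q_c\equiv0$ if $c\ge2M$.

**(b)** If $\|y\|\le L$, $\|y'-y\|\le1/L$ and $l\le n+1$, then $\partial_{v_1}\cdots\partial_{v_l}\psi(y')\lesssim\|v_1\|\cdots\|v_l\|\,\psi(y)$.

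**(c)** If $\|y\|\le L$ and $\|z\|\le C_0\delta$, then $D_z\lesssim\|z\|^2\psi$ and $\mathcal R_z\lesssim\delta^{n-1}\|z\|^2\psi$.

**(d)** $C^{-1}c^\lambda M^{-\lambda}P_c\le S_c\le Cc^\lambda M$.

**(e)** $f_c''(\psi)(v\cdot\nabla\psi)^2\lesssim c^\lambda M\|v\|^2$. If $\|y'-y\|\le1/L$ and $\frac12\le c'/c\le2$, then
$$B\lesssim c^\lambda M\big(\|y'-y\|^2+|c'/c-1|\big)\mathbf 1_{\{\|y\|\le L\}}.$$

**(f)** $\int|q_c-g|\le C(c^\lambda+\delta+t)$.

*Proof.* We have $\int\|z\|^2d\mu\le d$. So in coordinates where $\Sigma=I$, all coefficients of $H$ are $O(\delta)$. For bounded $l$ and $j$, it follows that

$$|\partial_{v_1}\cdots\partial_{v_l}H^jg(y)|\le C\delta^j\|v_1\|\cdots\|v_l\|(1+\|y\|)^Cg(y).\tag{8}$$

Also $C^{-1}\le M\le Ct^{-C}$.

By (8), $\psi/g-1\lesssim\delta$ for $\|y\|\le2L$, and $|\psi|\le CMe^{-L^2/16}$ for $\|y\|\ge L/2$. This proves (a).

In (b), the ratio $g(y')/g(y)$ is bounded above and below, so (8) and (a) apply.

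For (c), note that $\mathcal R_z$ is the Taylor remainder of $\psi$ of order $n+1$, plus $H_zH^ng/n!$. These two terms are $\tilde O(\|z\|^{n+1}\psi)$ and $\tilde O(\|z\|^3\delta^n\psi)$. The bound on $D_z$ follows from (b) and the second of these estimates.

Part (d) holds because $\psi\le2M$ wherever $P_c>0$, and $M^{1-\lambda}\le CM$.

In (e), both quantities vanish for $\|y\|>L$, by (a). Otherwise $\psi(y')$ and $\psi(y)$ are comparable. The first bound, and the second for $c'=c$, follow from (5), (b) and Taylor's formula for $f_c$. By (d), changing $c$ to $c'$ adds at most $Cc^\lambda M|c'/c-1|$.

For (f), on $\{\|y\|\le L\}$ we have $|q_c-g|\le|\psi-g|+3c^\lambda(2g)^{1-\lambda}$. Now use (8), the identity $\int g^{1-\lambda}=CM^{-\lambda}$, and $\int_{\|y\|>L}g\le Ct$. ∎

## 3. Proof of Theorem 1

The shift and the jumps larger than one can be added separately. We therefore assume that the law is centered and that $\nu$ is supported in the unit ball.

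The condition on $n$ says that $(p+1)\beta-\alpha<(n+1)\alpha/2-\beta$. So we can choose $\gamma,\kappa>0$ and $\lambda\in(0,1/3]$ with

$$p\beta<\kappa<\gamma+\alpha-\beta,\qquad \gamma+d\lambda<(n+1)\alpha/2-\beta.\tag{9}$$

In this section $t$ is a jump-size cutoff. Apply Section 2 with

$$\Gamma=A,\qquad \mu_t=\chi_t\nu,\qquad \delta=t^{\alpha/2},\qquad c=t^{\gamma/\lambda}.$$

By (1), $\Sigma\succeq C^{-1}t^{2-\alpha}I$. Hence Lemma 3 applies, and $M\le Ct^{-d}$. Also $|\dot\mu_t|\le Ct^{-1-\beta}$. Write $Q_t=q_c$. Let $\bar\mu_t$ be the normalization of $\dot\mu_t$, or the unit mass at zero if $\dot\mu_t=0$.

**An exact identity.** Let $\pi_t$ be the centered compound Poisson law with Lévy measure $(1-\chi_t)\nu$. For $\varphi\in C_b^2$ and non-dyadic $t$,

$$\frac d{dt}\int\varphi\,d\pi_t=-\iint\big[\varphi(y+z)-\varphi(y)-z\cdot\nabla\varphi(y)\big]\dot\mu_t(dz)\,\pi_t(dy).$$

By (4), $\partial_tQ_t=f_c'(\psi)\int D_z\,d\dot\mu_t-\gamma S_c/(\lambda t)$. Combining these with (7) gives, in the weak sense,

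$$-\partial_t(Q_t*\pi_t)=\Big(\int r(t,z,\cdot)\,\bar\mu_t(dz)\Big)*\pi_t,$$

where

$$r(t,z,y)=|\dot\mu_t|\Big[B(y-z,c;y,c)+f_c'(\psi(y))\mathcal R_z(y)\Big]+\frac{\gamma}{\lambda t}S_c(y).$$

Integrals of test functions against $Q_t*\pi_t$ are locally Lipschitz in $t$. As $t\downarrow0$, Lemma 3(f) gives $Q_t\Rightarrow N(0,A)$, so $Q_t*\pi_t$ converges to the target law. The target law therefore equals

$$Q_{t_0}*\pi_{t_0}+\int_0^{t_0}\!\!\int r(t,z,\cdot)*\pi_t\ \bar\mu_t(dz)\,dt.\tag{10}$$

**Positivity.** By (6) and Lemma 3(c),(d),

$$|\dot\mu_t|f_c'(\psi)\mathcal R_z\lesssim t^{-1-\beta+(n+1)\alpha/2}P_c,\qquad S_c/t\ge C^{-1}t^{-1+\gamma+d\lambda}P_c.$$

By (9), the second term dominates the first for small $t_0$. Hence $r\ge0$. Lemma 3(d),(e) and $\alpha\le\beta$ give $r\lesssim t^{\gamma+\alpha-\beta-1}M$. Therefore

$$0\le r(t,z,y)\le Ct^{\kappa-1}M\,\mathbf 1_{\{\|y\|\le L\}}L^{-d}.\tag{11}$$

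**The algorithm.** Define a measure on triples $(t,z,y)$ with two parts. The first is $Q_{t_0}(y)\,dy$, placed at $t=t_0$, $z=0$. The second is $r(t,z,y)\,dt\,\bar\mu_t(dz)\,dy$. By (10), this is a probability measure.

Sample it by rejection, using each of the following proposals with probability $1/2$.

- Set $t=t_0$ and $z=0$, and draw $y$ from $g$.
- Draw $t\in(0,t_0)$ with density proportional to $t^{\kappa-1}$. Draw $z$ from $\bar\mu_t$, and draw $y$ uniformly from $\{\|y\|\le L\}$.

The ellipsoid has volume $CL^d/M$. So (11) and $Q_{t_0}\le2g$ bound the likelihood ratio by a constant. Each trial has bounded cost.

Return $y$ plus an independent sample from $\pi_t$. By (10), the output has exactly the target law.

Given $t$, the last step uses a Poisson number of jumps with mean at most $Ct^{-\beta}$. By (11), the density of $t$ on $(0,t_0)$ is at most $Ct^{\kappa-1}$. Since $\kappa>p\beta$, we have $\mathbb E\,t^{-p\beta}\le C$, and hence $\mathbb EW^p\le C$. ∎

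## 4. Proof of Theorem 2

Until the last paragraph, assume that $\nu$ is supported in the unit ball. Put $a=\sigma A\sigma^\top$ and $\Phi_z(y)=y+\sigma(y)z$. The generator of (2) is

$$\mathcal G\varphi=b\cdot\nabla\varphi+\tfrac12a:\nabla^2\varphi+\int\big[\varphi\circ\Phi_z-\varphi-\sigma z\cdot\nabla\varphi\big]d\nu.$$

Let $U_t$ be the semigroup. We use the standard backward equation [13, Ch. 4]. It states that, for $C_b^3$ coefficients, bounded jumps and $\varphi\in C_c^\infty$, the function $U_t\varphi(y)$ is $C_b^{1,2}$ on bounded time intervals and satisfies $\partial_tU_t\varphi=\mathcal GU_t\varphi$.

We construct an explicit subsolution of the forward equation started at $x$. Its residual will give the law of a time and position from which to restart.

### 4.1 Scales and jump classes

Now $t$ denotes time. Set

$$\gamma=\frac\alpha{100},\qquad \eta=\frac\gamma{4p},\qquad \lambda=\frac{\alpha\gamma}{2d},$$

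$$\delta=t^\eta,\quad h=\delta^3,\quad \varepsilon=(t\delta^2)^{1/\alpha},\quad s=\varepsilon/\delta,\quad R=t^{(1-4\gamma)/\alpha},\quad \Delta=\delta^{-4}R.$$

Direct calculation gives $\Delta\le t^{0.44}$ and $\Delta/\varepsilon\le t^{-0.065}$. We also have $4\gamma\le0.08$ and

$$\varepsilon\le s\le t^{1/\alpha}\le R\le\Delta,\qquad s^2=t\varepsilon^{2-\alpha},\qquad (t+\Delta)\frac\Delta s\le2t^{3/8},\qquad \delta^{n-1}=t^{4\gamma}.\tag{12}$$

Write $\chi=\chi_{\varepsilon(t)}$. For $z\in I_j$, put $\tau(z)=2^{-j\alpha/(1-4\gamma)}$. Then $\tau<t$ implies $|z|<R$, and $\tau\ge t$ implies $|z|>R/2$. Where $\chi>0$,

$$\tau\le(2\varepsilon)^{\alpha/(1-4\gamma)}\le Ct^{1+4\gamma}<t.\tag{13}$$

Split $\nu=\nu_1+\nu_2+\nu_3$ into small, medium and large jumps:

$$\nu_1=\chi\nu,\qquad \nu_2=(1-\chi)\mathbf 1_{\{\tau<t\}}\nu,\qquad \nu_3=\mathbf 1_{\{\tau\ge t\}}\nu.$$

Define also

$$\nu_4=t(\partial_t\chi)\nu,\qquad \Lambda_t=(1-\chi)(t-\tau)_+\nu.$$

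The measure $\Lambda_t$ is the intensity of the jumps we keep explicitly. The measure $\nu_4$ accounts for jumps that pass into the surrogate as $\varepsilon$ grows. For almost every $t$,

$$\partial_t(t\nu_1)=\nu_1+\nu_4,\qquad \dot\Lambda_t=\nu_2-(1-\tau/t)\nu_4.\tag{14}$$

By (3),

$$\operatorname{tr}A+\int|z|^2d\nu_1\le\frac{Cs^2}t,\quad |\nu_2|+|\nu_4|\le\frac C{t\delta^2},\quad |\nu_3|\le Ct^{4\gamma-1},\quad |\Lambda_t|\le\frac C{\delta^2}.\tag{15}$$

Next we treat the drift. Let $v_*=\int z\,d\nu$ if $\alpha<1$, and $v_*=0$ otherwise. Put

$$b_*=b-\sigma v_*,\qquad w=\int(1-\chi)z\,d\nu-v_*.$$

We have $\int_{I_j}|z|\,d\nu\le C2^{j(\alpha-1)}$. Sum this over the shells where $\chi>0$ if $\alpha<1$, and over those where $\chi<1$ if $\alpha\ge1$. This gives

$$t|w|\lesssim t\varepsilon^{1-\alpha}=\varepsilon\delta^{-2}\le\Delta.\tag{16}$$

The same shell bound gives $|v_*|\le C$.

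Let $\zeta(t)$ be the Taylor polynomial of degree $k$, at time zero, of the solution of $y'=b_*(y)$, $y(0)=x$. Since $k\ge1/\alpha$,

$$|\zeta-x|\le Ct,\qquad |\dot\zeta-b_*(\zeta)|\le Ct^k\le C\Delta.\tag{17}$$

### 4.2 The subsolution

Put $\sigma_0=\sigma(x)$. Form $\psi$ as in Section 2, with $\Gamma=ta(x)$ and with $\mu$ the image of $t\nu_1$ under $z\mapsto\sigma_0z$. By (3), $C^{-1}s^2I\preceq\Sigma\preceq Cs^2I$.

Let $\Pi_t$ be the law of a Poisson configuration $\omega$ with intensity $\Lambda_t$. If $\omega$ has $N$ points, define

$$\xi=\zeta(t)-t\sigma_0w+\sigma_0\sum_{z\in\omega}z,\qquad c=t^{\gamma/\lambda}e^{hN},\qquad Q(t,\omega,y)=q_c(y-\xi).$$

Write $Q^{+z}$ for $Q$ with the point $z$ added to $\omega$. Below, $\psi$, $D$, $\mathcal R$, $P=P_c$ and $S=S_c$ are evaluated at $y-\xi$. We abbreviate $f'=f_c'(\psi)$ and $f''=f_c''(\psi)$.

Lemma 3 applies uniformly in $x$ and $\omega$. Since $s\ge t^{2/\alpha}$, we have $M^{-\lambda}\ge t^\gamma/C$. Hence

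$$P\le Ct^{-2\gamma}S,\qquad S\le Cc^\lambda M.\tag{18}$$

If $c\ge2M$, all the residual terms below vanish. In estimating them we may therefore assume $c<2M$. This gives $hN\le CL$, and so $N\le\delta^{-4}$. It follows that

$$\frac\gamma{\lambda t}\le\frac{\dot c}c\le\frac{CL}t.$$

Using (16) and (17), it also follows that

$$|y-\zeta|\lesssim\Delta,\qquad |y-x|\lesssim t+\Delta\qquad\text{whenever }\|y-\xi\|\le L.\tag{19}$$

### 4.3 The residual

Fix $T\le t_0$ and $\varphi\in C_c^\infty$, and put

$$F(t)=\iint Q(t,\omega,y)\,U_{T-t}\varphi(y)\,dy\,\Pi_t(d\omega).$$

This function is locally Lipschitz on $(0,T]$. By (15),

$$\int e^{hN}d\Pi_t=\exp\big((e^h-1)|\Lambda_t|\big)\le C.\tag{20}$$

Also $\int|\xi-x|\,d\Pi_t\lesssim t+\Delta$, and $\Sigma\to0$ as $t\downarrow0$. Lemma 3(f) and (20) therefore give $F(0+)=U_T\varphi(x)$.

Differentiating the Poisson series shows that, for bounded $G$,

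$$\frac d{dt}\int G\,d\Pi_t=\iint[G(\omega+z)-G(\omega)]\,\dot\Lambda_t(dz)\,\Pi_t(d\omega).$$

Consequently $-F'(t)$ is the $\Pi_t$-average of the integral of $U_{T-t}\varphi$ against

$$\mathcal G^*Q-\partial_tQ-\int(Q^{+z}-Q)\,\dot\Lambda_t(dz).\tag{21}$$

Let $\Phi_{z\#}Q$ denote the image of $Q\,dy$ under $\Phi_z$. Since $Q\in C_c^2$, integration by parts gives

$$\begin{aligned}\mathcal G^*Q={}&-\operatorname{div}((b_*-\sigma w)Q)+\tfrac12\partial_i\partial_j(a_{ij}Q)\\&+\int[\Phi_{z\#}Q-Q+\operatorname{div}(Q\sigma z)]\,d\nu_1+\int[\Phi_{z\#}Q-Q]\,d(\nu_2+\nu_3).\end{aligned}$$

By (4) and (14),

$$\partial_tQ=f'\Big[\tfrac12a(x):\nabla^2\psi+\int D_{\sigma_0z}\,d(\nu_1+\nu_4)\Big]-\dot\xi\cdot\nabla Q-\frac{\dot c}cS,$$

where $\dot\xi=\dot\zeta-\sigma_0w+\sigma_0\int z\,d\nu_4$.

Hence (21) equals $r_0+\sum_{i=1}^4\int r_i\,d\nu_i$, where

$$\begin{aligned}
r_0={}&-\operatorname{div}((b_*-\sigma w)Q)+(\dot\zeta-\sigma_0w)\cdot\nabla Q\\&+\tfrac12\partial_i\partial_j(a_{ij}Q)-\tfrac12f'a(x):\nabla^2\psi-|\nu_3|Q+\ell S,\\
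r_1={}&\Phi_{z\#}Q-Q+\operatorname{div}(Q\sigma z)-f'D_{\sigma_0z}+\frac{|z|^2}{Ls^2}S,\\
r_2={}&\Phi_{z\#}Q-Q^{+z},\\
r_3={}&\Phi_{z\#}Q,\\
r_4={}&(1-\tau/t)(Q^{+z}-Q)+\sigma_0z\cdot\nabla Q-f'D_{\sigma_0z}+\frac{\delta^2}LS.
\end{aligned}$$

Here we have divided the term $(\dot c/c)S$ among $r_0$, $r_1$ and $r_4$, so that

$$\ell=\frac{\dot c}c-\frac1L\Big(s^{-2}\int|z|^2d\nu_1+\delta^2|\nu_4|\Big).$$

By (15), $\gamma/(2\lambda t)\le\ell\le CL/t$.

The measure $r_3$ is clearly nonnegative. The next lemma treats the other terms.

**Lemma 4.** For small $t_0$, the functions $r_0,r_1,r_2,r_4$ are nonnegative, and

$$r_0\lesssim\frac{c^\lambda M}t,\qquad r_1\lesssim\frac{|z|^2}{s^2}c^\lambda M,\qquad r_2,\,r_4\lesssim\delta^2c^\lambda M.$$

Moreover, $r_0(y)$, $r_4(y)$, $r_1(\Phi_zy)$ and $r_2(\Phi_zy)$ vanish for $\|y-\xi\|>L$.

*Proof.* We use (6) and Lemma 3(b) throughout.

**The term $r_0$.** It vanishes for $\|y-\xi\|>L$. Elsewhere, (16), (17) and (19) give

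$$\operatorname{div}(b_*-\sigma w)\lesssim\frac{t+\Delta}t,\qquad |b_*(y)-\dot\zeta-(\sigma(y)-\sigma_0)w|\lesssim\frac{(t+\Delta)\Delta}t.$$

Since $|\nabla Q|\lesssim P/s$, the first line of $r_0$ is $\tilde O(t^{3/8-1}P)$, by (12).

The diffusion terms equal

$$\tfrac12f''\,\nabla\psi\cdot a\nabla\psi+\tfrac12f'(a(y)-a(x)):\nabla^2\psi+f'(\partial_ia_{ij})\partial_j\psi+\tfrac12Q\,\partial_i\partial_ja_{ij}.$$

By (15), $a$ and its first two derivatives are $O(s^2/t)$. So the last three terms are $\tilde O((t+\Delta)P/t)$. Finally, $|\nu_3|Q\le Ct^{4\gamma-1}P$. Using (18), we obtain

$$r_0=\tfrac12f''\,\nabla\psi\cdot a\nabla\psi+\big(\ell+\tilde O(t^{2\gamma-1})\big)S\ge0.$$

The upper bound follows from Lemma 3(d),(e).

**The term $r_1$.** For $|z|\le R$ and small $t_0$, the map $\Phi_z$ is a diffeomorphism. Put $y'=\Phi_z^{-1}(y)$ and $J=1/\det\nabla\Phi_z(y')$. Then $\Phi_{z\#}Q(y)=JQ(y')$, and

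$$y'=y-\sigma(y)z+O(|z|^2),\qquad J=1-\operatorname{div}(\sigma z)(y)+O(|z|^2).\tag{22}$$

For a small jump, $\|y'-y\|\le C|z|/s\le C\delta$. With Lemma 3(a), this proves the support claim, and we may assume $\|y-\xi\|\le L$. Apply (7) with $B=B(y'-\xi,c;y-\xi,c)$:

$$\begin{aligned}r_1={}&JB+(J-1+\operatorname{div}(\sigma z))Q+\frac{|z|^2}{Ls^2}S\\&+f'\Big[J\big(\psi(y'-\xi)-\psi\big)+\sigma(y)z\cdot\nabla\psi-D_{\sigma_0z}\Big].\end{aligned}$$

Let $\Theta(v)=\psi(y-\xi-v)-\psi+v\cdot\nabla\psi$. By (22), the square bracket equals

$$\Theta(\sigma(y)z)-\Theta(\sigma_0z)+\mathcal R_{\sigma_0z}+\tilde O(|z|^2\psi/s).$$

For $|v|\le C|z|$, we have $|\nabla\Theta(v)|\lesssim|z|\psi/s^2$. By (19), the difference of the two values of $\Theta$ is thus $\tilde O((t+\Delta)|z|^2\psi/s^2)$.

Moment matching, in the form of Lemma 3(c) and (12), gives $\mathcal R_{\sigma_0z}\lesssim t^{4\gamma}|z|^2\psi/s^2$. The coefficient of $Q$ is $O(|z|^2)$ by (22). With (18), we conclude that

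$$r_1=JB+\frac{|z|^2}{s^2}\Big(\frac1L+\tilde O(t^{2\gamma})\Big)S\ge0.$$

Lemma 3(d),(e) gives the upper bound.

**The term $r_2$.** Keep the notation $y'$ and $J$. Put

$$c'=e^hc,\qquad u'=y'-\xi,\qquad u=y-\xi-\sigma_0z.$$

Then $r_2(y)=Jq_c(u')-q_{c'}(u)$ and $u-u'=(\sigma(y')-\sigma_0)z$.

Both terms of $r_2$ vanish unless $\|u\|\le L/2$ or $\|u'\|\le L/2$. In either case $|y'-x|\lesssim t+\Delta$, because $|z|\le R$. Hence

$$\|u-u'\|\lesssim(t+\Delta)R/s\lesssim t^{3/8}.$$

So both points have norm at most $L$, which proves the support claim. Also $|J-1|\le CR\le Ct^{3/8}$. Expanding by (7) around $(u,c')$ gives

$$r_2=JB(u',c;u,c')+J(1-e^{-h})S_{c'}(u)+\tilde O\big(t^{3/8}P_{c'}(u)\big).$$

By (18), the error is $\tilde O(t^{3/8-2\gamma}S_{c'}(u))$. The middle term dominates it, since $h\ge t^\gamma$ and $3\gamma<3/8$. Thus $r_2\ge0$. By Lemma 3(d),(e), $r_2\lesssim(t^{3/4}+h)c^\lambda M\lesssim\delta^2c^\lambda M$.

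**The term $r_4$.** Here $\|\sigma_0z\|\le C\delta$, which proves the support claim. Apply (7) with $B=B(y-\xi-\sigma_0z,e^hc;y-\xi,c)$:

$$r_4=\Big(1-\frac\tau t\Big)\Big[B-(e^h-1)S+f'\mathcal R_{\sigma_0z}\Big]+\frac\tau tf'\big(\sigma_0z\cdot\nabla\psi-D_{\sigma_0z}\big)+\frac{\delta^2}LS.$$

By Lemma 3(c) and (13), the two terms containing $f'$ are $\tilde O(t^{4\gamma}P)=\tilde O(t^{2\gamma}S)$. Since $t^{2\gamma}\le\delta^3=h$,

$$r_4=(1-\tau/t)B+\delta^2\Big(\frac1L+\tilde O(\delta)\Big)S\ge0.$$

Lemma 3(d),(e) again gives the upper bound. ∎

### 4.4 One exact step

We change variables so that the algorithm never has to invert $\Phi_z$. Let $\nu_0$ be the unit mass at zero, and define $Y_i$ and $\hat r_i$ as follows.

- For $i=0,4$: $Y_i=y$ and $\hat r_i=r_i(y)$.
- For $i=1,2$: $Y_i=\Phi_z(y)$ and $\hat r_i=r_i(\Phi_zy)\det\nabla\Phi_z(y)$.
- For $i=3$: $Y_3=\Phi_z(y)$ and $\hat r_3=Q(y)$.

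Put

$$E_0=t^{\gamma-1},\qquad E_1=t^\gamma|z|^2/s^2,\qquad E_2=E_4=t^\gamma\delta^2,\qquad E_3=1.$$

Since $c^\lambda\le t^\gamma e^{hN}$, Lemma 4 and (15) give

$$0\le\hat r_i\lesssim Me^{hN}E_i\,\mathbf 1_{\{\|y-\xi\|\le L\}},\qquad \int E_i\,d\nu_i\le Ct^{\gamma-1}.\tag{23}$$

With (20), these bounds justify the interchanges of integrals above and show that $F'$ is integrable at zero. Integrating $F'$ yields

$$\begin{aligned}U_T\varphi(x)={}&\iint\varphi(y)\,Q(T,\omega,y)\,dy\,\Pi_T(d\omega)\\&+\sum_{i=0}^4\int_0^T\!\!\iiint U_{T-t}\varphi(Y_i)\,\hat r_i\,dy\,\nu_i(dz)\,\Pi_t(d\omega)\,dt.\end{aligned}\tag{24}$$

All weights in (24) are nonnegative. Letting $\varphi\uparrow1$ shows that their total mass is one. They therefore define a random pair $(t,Y)$, with $t=T$ and $Y=y$ in the first term, such that

$$U_T\varphi(x)=\mathbb E\,U_{T-t}\varphi(Y).\tag{25}$$

Put $\kappa=3\gamma/4$. By (20) and (23), the density of $t$ on $(0,T)$ is at most $Ct^{\kappa-1}$.

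We sample $(t,Y)$ by rejection. A trial first chooses one of the six terms of (24) uniformly at random.

- For the first term, draw $\omega$ from $\Pi_T$ and $y$ from $g(\cdot-\xi)$. The likelihood ratio is at most $12$.
- For the term with index $i$, draw $t$ with density $\kappa t^{\kappa-1}T^{-\kappa}$ on $(0,T)$. Draw a Poisson configuration $\omega$ with intensity $e^h\Lambda_t$. Draw $z$ from the normalization of $E_i\nu_i$, rejecting if this measure is zero. Draw $y$ uniformly from $\{\|y-\xi\|\le L\}$.

In the second case, the density of $\Pi_t$ with respect to the proposed law of $\omega$ is

$$e^{-hN}\exp\big((e^h-1)|\Lambda_t|\big)\le Ce^{-hN}.$$

The ellipsoid has volume $CL^d/M$. By (23), the full likelihood ratio is $\tilde O(t^{\gamma-\kappa})$, and so it is bounded.

Each of $\Lambda_t,\nu_2,\nu_3,\nu_4$ is a combination, with explicit coefficients, of restrictions of $\nu$ to $O(L)$ shells. The measure $|z|^2\nu_1$ is sampled by (O3). The likelihood ratio is an explicit expression in $N$, $\xi$, the queried masses and moments, and the coefficients and their derivatives at $x$, $y$ and $\Phi_z(y)$.

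A trial therefore costs $O(L+N)$. Given $t$, the $p$-th moment of this cost is at most $C\delta^{-2p}=Ct^{-\gamma/2}$. Since $\kappa>\gamma/2$, the cost of the whole step satisfies

$$\mathbb EW_{\rm step}^p\le CT^{-\gamma/2},\tag{26}$$

uniformly in $x$.

### 4.5 Iteration

Start from $(T_0,x_0)=(T,x)$. While $T_j>0$, perform one step from $x_j$ with horizon $T_j$, and set

$$(T_{j+1},x_{j+1})=(T_j-t,\,Y).$$

Once $T_j=0$, keep the pair fixed and return $x_j$.

For small $t_0$, the density bound on $t$ gives

$$\mathbb E\big[(T-t)^{-\gamma/2};\,t<T\big]\le C\int_0^Tt^{\kappa-1}(T-t)^{-\gamma/2}dt\le CT^{\kappa-\gamma/2}\le\tfrac12T^{-\gamma/2}.$$

By induction, $\mathbb E[T_j^{-\gamma/2};\,T_j>0]\le2^{-j}T^{-\gamma/2}$. Since $T_j\le T$, this gives $\mathbb P(T_j>0)\le2^{-j}$, so the algorithm stops almost surely. By (26) and Minkowski's inequality, its total cost has $p$-th moment at most $CT^{-\gamma/2}$.

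By (25), $U_{T_j}\varphi(x_j)$ is a bounded martingale. It is eventually equal to $\varphi$ evaluated at the output. Hence the output has exactly the law of $X_T$.

It remains to restore the jumps larger than one and to allow any horizon. For $T\le t_0$, sample those jumps and their times first, and run the algorithm above between them. Their number is Poisson with bounded mean. Given that there are $j\ge1$ of them, each of the $j+1$ gaps is distributed as $T\cdot\mathrm{Beta}(1,j)$, whose moment of order $-\gamma/2$ is at most $2jT^{-\gamma/2}$. So the bound $CT^{-\gamma/2}$ persists. For $T>t_0$, divide $[0,T]$ into $\lceil T/t_0\rceil$ equal intervals and use Minkowski's inequality. Since $\gamma/2\le1/100$, Theorem 2 follows. ∎

## 5. Scope

**Some nondegeneracy is necessary.** Theorem 1 cannot hold for all Lévy measures in this model. Let $d=1$ and let $\nu$ be purely atomic. An algorithm that stops almost surely has countably many possible records of comparisons, integer parts and query answers. For each record, its output is a real-analytic function of finitely many uniform and Gaussian variables. On each component of its domain, such a function is either constant or has nonzero gradient almost everywhere. The output law therefore has no singular continuous part. But some purely atomic Lévy measures have singular continuous laws [16, §27]. I do not claim that Orey's condition is the weakest possible.

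**Constants.** The algorithms need a sufficiently small $t_0$ and a sufficiently large rejection constant, both depending only on the stated parameters. I have not optimized these constants or the order $16p+1$, and I make no claim of practical efficiency.

**Continuous diffusions.** When $\nu=0$, the result of [4] needs less smoothness than Theorem 2 and no derivative queries. The new content of Theorem 2 is the treatment of infinitely many jumps, with or without a Brownian part.
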